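\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{An Elementary Proof of the Tverberg-Type Theorem for Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tverberg's theorem splits $(r-1)(d+1)+1$ points of $\R^d$ into $r$ parts whose convex hulls meet. Simon and Timofeyev showed that with $d$ fewer generic points, the hulls can instead be made to contain the vertices of a free orbit polytope of any faithful, full-dimensional orthogonal representation of a group of order $r\geq 3$, and that this number is optimal. We give a short, self-contained proof, in which the group serves only to specify a linear subspace of $(\R^d)^r$. Existence follows by minimizing the distance to this subspace. Optimality, freeness and full dimensionality all follow from one count of parameters. In dimensions $2$, $4$ and $8$, the same proof gives partitions by similar copies of an arbitrary polytope.
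\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}
\label{sec:1}

By Tverberg's theorem~\cite{T66}, $t(r,d)=(r-1)(d+1)+1$ points in $\R^d$ can always be divided into $r$ parts whose convex hulls share a point; see~\cite{BSo18} for a survey. For smaller sets a common point is usually too much to ask, and Leiner and Simon~\cite{LS21} proposed looking for a polytope instead. A finite set is \textit{partitioned by} a polytope $P$ with vertices $x_1,\ldots,x_r$ if it has a partition $A_1,\ldots,A_r$ with $x_i\in\Conv(A_i)$ for every $i$. Write $N_P$ for the least $N$ such that a generic set of $N$ points is partitioned by some polytope similar to $P$. They proved that $N_P=3r-4$ when $P$ is a regular $r$-gon.

Here a property of $N$ points in $\R^d$ is \textit{generic} if it holds outside the zero set of a non-zero polynomial in their $dN$ coordinates. It then holds throughout a dense open set of full Lebesgue measure, which is the sense of the word in~\cite{ST22}. Multiplying polynomials shows that finitely many generic properties hold simultaneously for generic points.

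\subsection{Partitions by orbit polytopes}

Let $\rho\colon G\rightarrow O(d)$ be a representation of a finite group, and write $g\cdot u$ for $\rho(g)u$. It is \textit{full-dimensional} if some orbit affinely spans $\R^d$. An \textit{orbit polytope} for $\rho$ is a set $\Conv(a+G\cdot u)$ with $a,u\in\R^d$ and $u\neq0$, and it is \textit{free} if the stabilizer of $u$ is trivial. Our purpose is to give a simpler proof of the main theorem of Simon and Timofeyev~\cite[Theorem 1.2]{ST22}.

\begin{theorem}
\label{thm:orbit}
Suppose that $|G|=r\geq 3$ and that $\rho\colon G\rightarrow O(d)$ is faithful and full-dimensional. If $N=t(r,d)-d=(r-2)(d+1)+2$, then a generic set of $N$ points in $\R^d$ is partitioned by a $d$-dimensional free orbit polytope for $\rho$. If $N$ is smaller, then a generic set of $N$ points is not partitioned by any free orbit polytope for $\rho$.
\end{theorem}

\subsection{Summary of the proof and examples}

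The proof in~\cite{ST22}, which is the only earlier one we know, builds an equivariant test map on a deleted join, decomposes $d$ copies of the regular representation, and applies Sarkaria's linear Borsuk--Ulam theorem~\cite{S2000}. It then treats optimality, freeness and dimension separately, in each case by arguing that certain conditions on the convex weights are independent.

We use only the fact that the tuples $(a+g\cdot u)_{g\in G}$ form a $2d$-dimensional linear space containing the constant tuples. Section~\ref{sec:2} proves existence and optimality for every linear space containing the constant tuples, and Section~\ref{sec:3} excludes degenerate solutions. Rather than solving for the weights in terms of the points, we solve for $r$ of the points in terms of everything else, so there is no independence of conditions to verify. No Tverberg, colorful Carath\'eodory or Borsuk--Ulam theorem is invoked.

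Both techniques have precedents. The existence proof adapts Roudneff's least-squares proof of Tverberg's theorem~\cite{R01} (see~\cite[Section 1.2]{BSo18}), with the general position assumption replaced by the Carath\'eodory-type step from B\'ar\'any's proof of the colorful Carath\'eodory theorem~\cite{B82}. Solving for one point in each part and counting algebraic dependences is a known device in general position arguments; see Bogatyi and Valov~\cite{BV05}. For subspaces cut out by Fourier coefficients on an abelian group, Theorem~\ref{thm:linear} below is~\cite[Theorem 3.1]{LS21}. Our contribution is to remove the group from the problem, after which these two arguments suffice.

Removing the group also gives further examples. It is conjectured in~\cite[Conjecture 1]{ST22} that $N_P\leq t(r,d)-d$ whenever $P$ is vertex-transitive. Section~\ref{sec:4} confirms this in three dimensions, with no symmetry assumption.

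\begin{corollary}
\label{cor:any}
If $d\in\{2,4,8\}$ and $P$ is any $d$-polytope with $r$ vertices, then $N_P\leq t(r,d)-d$. Equality holds when $d=2$.
\end{corollary}

\section{Inscribed Partitions}
\label{sec:2}

Let $p=(p_1,\ldots,p_N)\in(\R^d)^N$. We call $x=(x_1,\ldots,x_r)\in(\R^d)^r$ \textit{inscribed} in $p$ if there are a partition $J_1,\ldots,J_r$ of $\{1,\ldots,N\}$ and weights $t_1,\ldots,t_N\geq0$ such that
\begin{equation}
\label{eqn:inscribed}
\sum_{j\in J_i}t_j=1\qquad\text{and}\qquad x_i=\sum_{j\in J_i}t_jp_j\qquad\text{for all } 1\leq i\leq r.
\end{equation}

\begin{theorem}
\label{thm:linear}
Let $L$ be a linear subspace of $(\R^d)^r$ which contains every constant tuple $(a,\ldots,a)$, and let $N_L=r(d+1)-\dim L$.\\
(a) If $N=N_L$, then for every $p$ some element of $L$ is inscribed in $p$.\\
(b) If $N<N_L$, then for generic $p$ no element of $L$ is inscribed in $p$.
\end{theorem}

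Tverberg's theorem is the case of (a) in which $L$ consists of the constant tuples alone.

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
Let $\pi$ be the orthogonal projection of $(\R^d)^r$ onto $L^\perp$, and note that $N=r+\dim L^\perp$. The tuples inscribed in $p$ form a non-empty compact set, being a finite union of products of polytopes. Choose one of them, $x$, for which $w=\pi(x)$ is shortest. Suppose that $w\neq0$.

We first arrange that some weight is zero. Keep the partition fixed, and let $E$ be the affine space of all $t\in\R^N$ whose sum over each $J_i$ is $1$. Each $t\in E$ defines a tuple $x(t)$ by~\eqref{eqn:inscribed}, and $T(t)=\pi(x(t))$ is an affine map $E\rightarrow L^\perp$ between spaces of the same dimension $N-r$. Assume that the weights $t$ of $x$ are all positive. If $T$ were bijective, then $T^{-1}((1-\varepsilon)w)$ would have positive entries for small $\varepsilon>0$, contrary to the choice of $w$. So $T$ is not injective, and is therefore constant on a line through $t$. Follow this line until a weight first vanishes. This gives an inscribed tuple with the same projection $w$, so we may assume that $t_k=0$ for some $k$.

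We now use the spare point $p_k$ to shorten $w=(w_1,\ldots,w_r)$. Since $(p_k,\ldots,p_k)\in L$ is orthogonal to $w$,
\[
\sum_{i=1}^r\langle w_i,\,p_k-x_i\rangle=-\langle w,x\rangle=-|w|^2<0 .
\]
Choose $i$ for which the summand is negative, and let $v\in(\R^d)^r$ have $i$-th entry $p_k-x_i$ and all other entries zero. As $t_k=0$, we may transfer $k$ to $J_i$ without affecting $x$, and so $x+\varepsilon v$ is inscribed in $p$ for $0\leq\varepsilon\leq1$. But
\[
|\pi(x+\varepsilon v)|^2=|w|^2+2\varepsilon\langle w_i,\,p_k-x_i\rangle+\varepsilon^2|\pi(v)|^2<|w|^2
\]
for small $\varepsilon>0$, a contradiction. Hence $w=0$, that is, $x\in L$.
\end{proof}

\subsection{Optimality}
\label{sec:2.2}

Suppose that $x\in L$ is inscribed in $p$. In each part $J_i$ choose an index $k_i$ of positive weight, and put $s_j=t_j/t_{k_i}$ for the other $j\in J_i$. Then~\eqref{eqn:inscribed} gives
\begin{equation}
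\label{eqn:solve}
p_{k_i}=x_i+\sum_{j\in J_i\setminus\{k_i\}}s_j(x_i-p_j)\qquad\text{for all } 1\leq i\leq r.
\end{equation}
Thus $p=\Phi(x,y)$, where $y$ lists the $N-r$ pairs $(p_j,s_j)$ with $j\notin\{k_1,\ldots,k_r\}$, and
\[
\Phi\colon L\times(\R^{d+1})^{N-r}\rightarrow\R^{dN}
\]
is the polynomial map which copies these $p_j$ and computes the remaining $r$ points by~\eqref{eqn:solve}. The map $\Phi$ depends only on the $J_i$ and $k_i$, so \textit{only finitely many maps $\Phi$ occur}. Each is a function of
\begin{equation}
\label{eqn:count}
m=\dim L+(d+1)(N-r)=dN+(N-N_L)
\end{equation}
real variables.

Recall that any $m+1$ polynomials in $m$ variables satisfy a non-zero polynomial relation. (If their degrees are at most $D$, then the $\binom{n+m+1}{m+1}$ monomials of degree at most $n$ in them lie in a space of dimension $\binom{nD+m}{m}$, and so are linearly dependent for large $n$.)

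\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
If $N<r$, then no tuple is inscribed in $p$. If $r\leq N<N_L$, then $m<dN$ by~\eqref{eqn:count}, so for each $\Phi$ there is a non-zero polynomial $F_\Phi$ with $F_\Phi\circ\Phi=0$. The product of the $F_\Phi$ vanishes at every $p$ in which an element of $L$ is inscribed.
\end{proof}

\section{Genericity Conditions}
\label{sec:3}

When $N=N_L$, the same count shows that the inscribed tuples avoid any prescribed hypersurface of $L$.

\begin{lemma}
\label{lem:generic}
Let $L$ be as in Theorem~\ref{thm:linear}, let $N=N_L$, and let $q$ be a non-zero polynomial on $L$. For generic $p$, every $x\in L$ inscribed in $p$ satisfies $q(x)\neq0$.
\end{lemma}

\begin{proof}
Now $m=dN$. For each map $\Phi$ of Section~\ref{sec:2.2}, the $dN$ coordinates of $\Phi$ together with $q$ therefore satisfy an identity
\[
H\bigl(\Phi(x,y),q(x)\bigr)=0,
\]
where $H$ is a non-zero polynomial. Take $H$ of least degree. It is not divisible by its last variable, since otherwise we could cancel the non-zero polynomial $q$ from the identity. Hence $F_\Phi(p)=H(p,0)$ is a non-zero polynomial, and it vanishes at $p=\Phi(x,y)$ whenever $q(x)=0$. The product of the $F_\Phi$ thus vanishes at every $p$ in which a zero of $q$ is inscribed.
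\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Index the $r$ factors of $(\R^d)^r$ by $G$, and let
\[
L=\{(a+g\cdot u)_{g\in G}\mid a,u\in\R^d\}.
\]
This subspace contains the constant tuples. If $a+g\cdot u=0$ for all $g$, then $u$ is fixed by $G$, so $\langle\,\cdot\,,u\rangle$ is constant on every orbit. Some orbit affinely spans $\R^d$, so $u=0$ and then $a=0$. Thus $(a,u)$ are linear coordinates on $L$, and
\[
N_L=r(d+1)-2d=(r-2)(d+1)+2 .
\]
A partition by a free orbit polytope is, once its parts are labelled by $G$, an inscribed element of $L$. So the assertion for $N<N_L$ follows from Theorem~\ref{thm:linear}(b).

Now let $N=N_L$. Choose $u_0\in\R^d$ and $g_0,\ldots,g_d\in G$ with $g_0\cdot u_0,\ldots,g_d\cdot u_0$ affinely independent, and set
\[
q(a,u)=\det(g_1\cdot u-g_0\cdot u,\ \ldots,\ g_d\cdot u-g_0\cdot u)\prod_{g\neq e}|g\cdot u-u|^2 .
\]
The determinant is non-zero at $u_0$, and the other factors are non-zero polynomials because $\rho$ is faithful. So $q\neq0$. By Theorem~\ref{thm:linear}(a) and Lemma~\ref{lem:generic}, a generic $p$ has an inscribed tuple $(a+g\cdot u)_{g\in G}$ with $q(a,u)\neq0$. Then $u$ has trivial stabilizer, and the $r$ distinct points $a+g\cdot u$ affinely span $\R^d$. They lie on a sphere centered at $a$, so each is a vertex of their convex hull. This hull is the required $d$-dimensional free orbit polytope.
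\end{proof}

\section{Examples}
\label{sec:4}

\subsection{Other representations and generic isometries}

The equality $\dim L=2d$ above needs only that $\rho$ fix no non-zero vector. So Theorem~\ref{thm:linear} also contains~\cite[Theorem 2.1]{ST22}, the version for arbitrary representations with no trivial summand. Likewise, the conclusions of~\cite[Lemmas 3.1 and 3.2]{ST22} (minimal stabilizer, maximal dimension and minimal isometry group) each hold once $u$ avoids a certain proper algebraic subset of $\R^d$. They are therefore instances of Lemma~\ref{lem:generic}.

\subsection{Polytopes without symmetry}

Complex and quaternionic multiplication are used in~\cite[Section 4.1]{ST22} for polytopes whose vertices form a group. With Theorem~\ref{thm:linear} the vertices can be arbitrary.

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Identify $\R^d$ with the complex numbers, the quaternions or the octonions. The product is bilinear and $|uv|=|u||v|$, so $v\mapsto a+uv$ is a similarity whenever $u\neq0$. Let $v_1,\ldots,v_r$ be the vertices of $P$, and let
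\[
L=\{(a+uv_1,\ldots,a+uv_r)\mid a,u\in\R^d\}.
\]
If such a tuple is zero, then $u(v_1-v_2)=0$, so $u=a=0$. Hence $\dim L=2d$, and the upper bound follows from Theorem~\ref{thm:linear}(a) and Lemma~\ref{lem:generic} with $q=|u|^2$. When $d=2$, every similarity has the form $v\mapsto a+uv$ or $v\mapsto a+u\bar v$. The lower bound follows by applying Theorem~\ref{thm:linear}(b) to $L$ and to the corresponding subspace for $\bar v_1,\ldots,\bar v_r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B82} I. B\'ar\'any. A generalization of Carath\'eodory's theorem. \textit{Discrete Math.}, Vol. 40 (1982) 141--152.

\bibitem{BSo18} I. B\'ar\'any and P. Sober\'on. Tverberg's theorem is 50 years old: a survey. \textit{Bull. Amer. Math. Soc.}, Vol. 55, No. 4 (2018) 459--492.

\bibitem{BV05} S. Bogatyi and V. Valov. Roberts' type embeddings and conversion of the transversal Tverberg's theorem. arXiv:math/0503131 (2005).

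\bibitem{LS21} L. Leiner and S. Simon. Regular polygonal partitions of a Tverberg type. \textit{Discrete Comput. Geom.}, Vol. 66 (2021) 1053--1071.

\bibitem{R01} J.-P. Roudneff. Partitions of points into simplices with $k$-dimensional intersection. Part I: The conic Tverberg's theorem. \textit{European J. Combin.}, Vol. 22 (2001) 733--743.

\bibitem{S2000} K. S. Sarkaria. Tverberg partitions and Borsuk--Ulam theorems. \textit{Pacific J. Math.}, Vol. 196, No. 1 (2000) 231--241.

\bibitem{ST22} S. Simon and T. Timofeyev. Inscribed Tverberg-type partitions for orbit polytopes. \textit{Mathematika}, Vol. 68, No. 4 (2022). Numbering follows arXiv:2110.09322.

\bibitem{T66} H. Tverberg. A generalization of Radon's theorem. \textit{J. London Math. Soc.}, Vol. 41 (1966) 123--128.

\end{thebibliography}

\end{document}
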